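\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\begr}[1]{\textbf{#1}}
\newenvironment{parts}{\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}\begin{enumerate}}{\end{enumerate}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fN}{\mathfrak N}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Gallai's Path Packing Theorem for Graphs of Arbitrary Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Gallai's theorem on disjoint $T$-paths holds, in its structural form, for all
infinite graphs. In particular, every graph has a strongly maximal set of disjoint $T$-paths.
This was conjectured by Jo\'o. The case in which $T$ contains all vertices is Aharoni's
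matching theorem, and it contains the $f$-factor problem. The proof rests on a hereditary
property which is sufficient for a perfect packing in every cardinality, with no additional
hypothesis on stationary sets.
\end{abstract}

All graphs $G=(V,E)$ in this paper are simple and undirected, and may be empty or infinite. Each
comes with a set $T\subseteq V$ of \begr{terminals}, which is inherited by its subgraphs unless
we say otherwise. For $W\subseteq V$, let $N(W)=N_G(W)$ be the set of vertices outside $W$ that
have a neighbour in $W$. Components are identified with their vertex sets. Paths are finite.

A \begr{$T$-path} joins two distinct terminals and contains no other terminal. A \begr{linkage}
is a set of pairwise vertex-disjoint $T$-paths. It is \begr{perfect} if it covers $T$, and a set
$W\subseteq V$ is \begr{linked} if $G[W]$ has a perfect linkage. A linkage $\cP$ is
\begr{strongly maximal} if $|\cQ\setminus\cP|\leq|\cP\setminus\cQ|$ for every linkage $\cQ$.
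A set $X\subseteq V$ is a \begr{barrier} for $\cP$ if
\begin{itemize}
\item[(B1)] every vertex of $X$ lies on a path of $\cP$, and no path of $\cP$ contains two
vertices of $X$;
\item[(B2)] for every component $C$ of $G-X$, the paths of $\cP$ that lie inside $C$ cover all
but at most one of the terminals in $C$.
\end{itemize}

Gallai \cite{Ga} showed that the largest size of a linkage in a finite graph is the minimum, over
$X\subseteq V$, of $|X|+\sum_C\lfloor|C\cap T|/2\rfloor$, where $C$ runs through the components
of $G-X$. Equivalently, some linkage has a barrier. For $T=V$ linkages are matchings, and
Aharoni \cite{Ah} extended this case to all infinite graphs. Jo\'o conjectured that the same is
possible for arbitrary $T$ \cite[Conjecture~5.9]{Jo1}, and that the linkages with a barrier are
exactly the strongly maximal ones \cite[Conjecture~5.11]{Jo1}. The closest other results are the
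infinite Menger theorem of Aharoni and Berger \cite{AB} and Jo\'o's theorem on edge-disjoint
$T$-paths in inner Eulerian graphs \cite{Jo2}. For general families of finite sets, strongly
maximal packings need not exist \cite{HR}.

We prove both statements: \emph{every graph has a linkage with a barrier} (Theorem~3), and these
linkages are the strongly maximal ones (Corollary~1). A Tutte-type criterion for the existence of
a perfect linkage follows (Corollary~3).

The plan comes from the work of Niedermeyer, Shelah and Steffens on $f$-factors \cite{NSS}. They
showed that a hereditary property yields a perfect $f$-factor in a countable graph, and also in a
graph of size $\aleph_1$ provided that the property is not destroyed at stationarily many stages
of a filtration. We define a property $P$ for linkages and show that it is hereditary
(Theorem~1). We then show that it survives the deletion of every sufficiently closed elementary
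submodel (Lemma~7). This gives all cardinalities by a single induction, which needs neither
Fodor's lemma nor singular compactness. We work in ZFC. From matching theory we use only the
finite theorems of Berge and of Gallai and Edmonds.

\paragraph{Definition}
A \begr{wave} in $G$ is a triple $(W,X,\cP)$ such that $X\subseteq W\subseteq V$,
$N(W\setminus X)\subseteq X$, and $\cP$ is a linkage of $G[W]$ for which $X$ is a barrier in
$G[W]$. Its \begr{holes} are the terminals in $W$ that $\cP$ does not cover. A wave
$(W',X',\cP')$ \begr{extends} $(W,X,\cP)$ if $W\subseteq W'$, $X=X'\cap W$, and $\cP$ consists of
the paths of $\cP'$ that meet $W$. A graph is \begr{loose} if each of its waves has
$W=\emptyset$.

\bigskip

The names, and the strategy of removing a maximal wave, follow \cite{AB}. Our task is to show
that the only loose graph is the empty one.

\paragraph{Lemma~1}
Every wave extends to a wave $(W,X,\cP)$ for which $G-W$ is loose.

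\paragraph{Proof}
The coordinatewise union $(W,X,\cP)$ of a chain of waves $(W_i,X_i,\cP_i)$ is a wave, because
every component of $G[W\setminus X]$ is a component of some $G[W_i\setminus X_i]$. For the same
reason, the union of a wave $(W,X,\cP)$ and a wave in $G-W$ is a wave in $G$. Apply Zorn's lemma.

\bigskip

We shall handle linkages by means of Gallai's auxiliary graph.

\paragraph{Definition}
The graph $\wh G$ has one copy of each terminal and two adjacent copies of each nonterminal.
Copies of distinct vertices are adjacent if and only if these vertices are adjacent in $G$. We
identify a terminal with its copy, and write $\wh W$ for the set of copies of the vertices in $W$.

The edges of a $T$-path can be lifted to disjoint edges of $\wh G$; fix one such lift for each
$T$-path. For a linkage $\cP$, let $M(\cP)$ be the matching that consists of the lifts of its
paths and, for each nonterminal on none of them, the edge between its two copies. The vertices
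missed by $M(\cP)$ are the terminals missed by $\cP$.

Conversely, the \begr{projection} of a matching $M$ of $\wh G$ is the multigraph on $V$ that has
an edge $uv$ for every edge of $M$ between copies of distinct vertices $u,v$. Suppose that $M$
covers all copies of nonterminals and that all components of its projection are finite. Then
these components are $T$-paths, isolated vertices, and cycles of nonterminals (possibly of length
two). The $T$-paths form a linkage $\cP(M)$ which covers the same terminals as $M$. Observe that
the components stay finite if finitely many edges of a matching are changed. Two linkages are
\begr{near} each other if their symmetric difference is finite.

\paragraph{Example}
Let $G$ be a ray whose first vertex is the only terminal. Then $\wh G$ has a perfect matching,
but $G$ has no $T$-path. Thus Gallai's reduction to matchings fails for infinite graphs, and
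applying Aharoni's theorem to $\wh G$ does not solve our problem.

\paragraph{Definition}
Let $M$ be a matching of $\wh G$. An \begr{alternating path} starts at an uncovered vertex and
has its edges alternately outside and inside $M$. It is \begr{even} if its length is even,
possibly zero, and \begr{augmenting} if it ends at a second uncovered vertex. To \begr{switch} it
is to replace $M$ by its symmetric difference with the edge set of the path. A terminal is
\begr{stuck} for a linkage $\cP$ if it is uncovered and no augmenting path of $M(\cP)$ starts at
it.

A \begr{trap} for $M$ is a family $\cC$ of vertex sets of $\wh G$, not necessarily disjoint, with
two properties. Every $C\in\cC$ has exactly one vertex, its \begr{base}, that is not matched to a
vertex of $C$. Every vertex of $N(C)$, for $C\in\cC$, is matched to the base of a member of $\cC$.

\paragraph{Lemma~2}
\begin{parts}
\item An alternating path that starts at a base of a trap $\cC$ is not augmenting, and it stays
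within the union of the sets $C\cup N(C)$, $C\in\cC$.
\item Let $(W,X,\cP)$ be a wave, and let $\cP'$ be a linkage consisting of $\cP$ and of paths
disjoint from $W$. Then the holes of the wave are stuck for $\cP'$, and the alternating paths
starting at them stay within $\wh W$.
\end{parts}

\paragraph{Proof}
(i) The path starts at the base of some $C\in\cC$. All other vertices of $C$ are matched inside
$C$, so it can leave $C$ only by an edge outside $M$. It then arrives at a covered vertex of
$N(C)$, and its next edge is the matching edge at another base. Now repeat the argument.

(ii) Deleting $x\in X$ from its path in $\cP$ leaves one or two segments. Each lies in a
component of $G[W\setminus X]$ and contains a terminal. By (B2), a component contains at most one
such segment or hole altogether. Hence the sets $\wh C$, for the components $C$ that do contain a
segment or a hole, form a trap for $M(\cP')$, and every hole is a base.

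\paragraph{Lemma~3}
Let $X\subseteq W\subseteq V$ and $N(W\setminus X)\subseteq X$. Let $M$ be a matching within
$\wh W$ that covers the copies of all nonterminals of $W$ and matches all of $\wh X$ into
$\wh W\setminus\wh X$. Suppose that, for each component $C$ of $G[W\setminus X]$, at most one
vertex of $\wh C$ is not matched inside $\wh C$, and the edges of $M$ inside $\wh C$ have a
projection with finite components. Then $(W,X,\cP(M))$ is a wave whose holes are the vertices of
$\wh W$ missed by $M$.

\paragraph{Proof}
At most one edge of the projection leaves any given $C$. So a component of the projection that
meets $X$ consists of one vertex of $X$ and one or two finite paths, which lie in distinct sets
$C$. It is therefore a $T$-path. Thus $\cP(M)$ is defined in $G[W]$ and (B1) holds. A terminal of
$C$ that is not covered by a path inside $C$ is either missed by $M$ or is the end of the path
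that leaves $C$. There is at most one such terminal, which gives (B2).

\bigskip

Recall the following facts about a matching $M$ of a finite graph \cite{LP}. It is maximum if and
only if it has no augmenting path. In that case the set $D_0$ of vertices missed by some maximum
matching is the set of last vertices of even alternating paths. By the Gallai--Edmonds theorem,
$M$ matches all but one vertex of each component of the graph induced by $D_0$ inside that
component, and it matches all of $N(D_0)$ into $D_0$. The next lemma transfers this to our
setting; for matchings compare \cite{ABGS}.

\paragraph{Lemma~4}
Let $Z$ be a set of terminals that are stuck for a linkage $\cP$, and let $M=M(\cP)$. Let $D$ be
the set of vertices of $G$ having a copy that ends an even alternating path from $Z$, and let
$A=N(D)$.
\begin{parts}
\item Every vertex of $\wh D$ ends an even alternating path from $Z$.
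\item The sets $\wh C$, where $C$ is a component of $G[D]$, form a trap for $M$.
\item The paths of $\cP$ that meet $D\cup A$ lie in $D\cup A$. With $W=D\cup A$ and $X=A$ they
form a wave whose set of holes is $Z$.
\item Switch any set of disjoint even alternating paths from $Z$. Afterwards $\wh A$ is still
matched into $\wh D$, and each $\wh C$ still has exactly one vertex not matched inside $\wh C$.
Only finitely many edges inside each $\wh C$ have changed.
\item Suppose that $\cP$ misses only one terminal, and let $u\in D$. Then there are a linkage
near $\cP$ that misses exactly one terminal $t$, and a $t$--$u$ path, possibly trivial, that is
disjoint from this linkage.
\end{parts}
We call $(D,A)$ the \begr{reach} of $Z$.

\paragraph{Proof}
Consider the finite sets $F\subseteq V$ that contain every path of $\cP$ they meet and contain no
uncovered terminal outside $Z$. They form a directed family. The restriction of $M$ to $\wh F$ is
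a maximum matching; let $D_F\subseteq\wh F$ be the corresponding set $D_0$. Interchanging the two
copies of a nonterminal is an automorphism, so $D_F$ contains both of them or neither. The sets
$D_F$ increase with $F$, and every alternating path from $Z$ lies in some $\wh F$. Hence
$\bigcup_F D_F=\wh D$, and (i) holds.

No vertex of $A$ is an uncovered terminal, since it would end an augmenting path from $Z$. So each
vertex of $\wh A$ lies in $\wh F\cap N(D_F)$ for all large $F$, and is matched into $\wh D$. Any
two vertices of a set $\wh C$ lie in one component of $D_F$ for large $F$. Therefore at most one
vertex of $\wh C$ is not matched inside $\wh C$. Following an alternating path from $Z$ as in
Lemma~2(i), we see that it can meet $\wh C$ only in a single segment, which begins at such a
vertex. Every $\wh C$ is met by some such path. This proves (ii), and (iii) follows from Lemma~3.

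In (iv), each $\wh C$ meets at most one of the paths, in a segment of even length that begins at
its base. After switching, the last vertex of this segment is the only one not matched inside
$\wh C$. A vertex of $\wh A$ on one of the paths becomes matched to its predecessor, which lies
in $\wh D$.

For (v), switch an even alternating path that ends at a copy of $u$. If $u$ is a terminal, take
$t=u$. Otherwise $u$ is the only nonterminal of degree one in the new projection, so its
component is a path from $u$ to a terminal $t$. In both cases the $T$-paths of the projection
form the required linkage.

\paragraph{Definition}
A \begr{lead} is a path with at least one edge whose first vertex is its only terminal. Let
$W\subseteq V$, and let $\cL$ be a set of disjoint $T$-paths and leads that covers $T\cap W$.
Suppose that the last vertices of the leads lie outside $W$ and that all other vertices on paths
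of $\cL$ lie in $W$. Take $G-W$ and declare the last vertices of the leads to be additional
terminals. The result is the \begr{reduct} of $G$ by $(W,\cL)$. It \begr{links} a terminal $a$ if
$a$ lies on a $T$-path of $\cL$.

By concatenating paths we see that a reduct of a reduct of $G$ is a reduct of $G$, and that a
linked terminal stays linked. Let $P(G)$ be the property ``$G$ has a loose reduct''. Every loose
graph has this property, and so has every graph with a perfect linkage.

For $y\in V$, let $G^y$ be $G-y$ if $y$ is a terminal. Otherwise let $G^y$ be $G$ with $y$ as an
additional terminal. In both cases the auxiliary graph of $G^y$ arises from $\wh G$ by deleting
one copy of $y$. The idea of the next lemma goes back to Steffens \cite{St}.

\paragraph{Lemma~5}
Let $G$ be loose.
\begin{parts}
\item For every $y\in V$, no wave in $G^y$ has a hole, and $P(G^y)$ holds.
\item For every finite $F\subseteq V$, each wave in $G-F$ has only finitely many holes.
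\end{parts}

\paragraph{Proof}
We show, for an arbitrary graph $G$ and $d<\omega$, that if $G^y$ has a wave with more than $d$
holes, then $G$ has a nonempty wave with at least $d$ holes. Together with Lemma~1 this gives (i).
It gives (ii) because $G-F$ arises from $G$ by at most $2|F|$ operations of this kind.

Let $Z$ consist of $d+1$ holes. They are stuck by Lemma~2; let $(D,A)$ be their reach in $G^y$.
If $y$ is neither in $D$ nor adjacent to $D$, the wave of Lemma~4(iii) is a wave in $G$.
Otherwise let $y^*$ be the deleted copy of $y$. If $y\in D$, let $u$ be the other copy of $y$.
If $y\notin D$, let $u\in\wh D$ be any neighbour of $y^*$. Switch an even alternating path from
$Z$ to $u$ and add the edge $uy^*$. By Lemmas~4(iv) and~3 we obtain a wave in $G$ with $d$ holes
and $W=D\cup A\cup\{y\}$. Here $X=A$ if $y\in D$, and $X=A\cup\{y\}$ if $y\notin D$.

\bigskip

An alternating path controls which terminals are covered, but not how they are paired. For the
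pairing we use an exchange argument of the kind found in \cite{Sc}.

\paragraph{Lemma~6}
Let $w_0,w_1,w_2$ be distinct terminals of degree one. Call a linkage \begr{admissible} if it
misses exactly one terminal and none of its paths has both ends in $\{w_0,w_1,w_2\}$. Let $\cQ$
be a linkage that misses only $w_2$ and contains a $w_0$--$w_1$ path. If some admissible linkage
is near $\cQ$, then some admissible linkage near $\cQ$ misses $w_1$ or $w_2$.

\paragraph{Proof}
Call an edge foreign if it lies on no path of $\cQ$. Choose an admissible linkage $\cS$ near
$\cQ$ with as few foreign edges as possible, and let $t$ be the terminal it misses. We may assume
$t\notin\{w_1,w_2\}$. Follow the path $Q\in\cQ$ from $t$ to its first vertex $x$ on a path
$L\in\cS$. There is such a vertex, since $\cS$ covers the other end of $Q$. As $L$ meets $Q$ and
$L\neq Q$, the path $L$ has a foreign edge.

Suppose that $x$ is the other end of $Q$. Then $t\neq w_0$, for the only neighbour of $w_1$ lies
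on a path of $\cS$. Replacing $L$ by $Q$ gives an admissible linkage with fewer foreign edges, a
contradiction.

So $x$ is a nonterminal and divides $L$ into two nontrivial subpaths. Replacing either of them by
the segment of $Q$ from $t$ to $x$ gives a linkage that misses exactly one terminal. One of these
two linkages has fewer foreign edges than $\cS$, so it is not admissible. This is possible only
if $t=w_0$ and one end of $L$ is $w_i$ with $i\in\{1,2\}$. Replacing the subpath that contains
$w_i$ now gives an admissible linkage that misses $w_i$.

\paragraph{Theorem~1}
The property $P$ is hereditary: if $P(G)$ and $a\in T$, then there is a $T$-path $Q$ with end $a$
such that $P(G-V(Q))$.

\paragraph{Proof}
It suffices to find a loose reduct of $G$ that links $a$. Start with any loose reduct. If it does
not link $a$, then $a$ or the last vertex of its lead is one of its terminals, and it suffices to
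link that terminal. So we may assume that $G$ is loose.

\medskip\noindent\textit{Step 1: idle sets.}
Call a subset $I$ of the component of $a$ \begr{idle} if it is connected and linked, $a\notin I$,
and $N(I)$ consists of a single vertex, the \begr{port} of $I$. Every path from $a$ to $I$
contains the port, and $I$ is a component of $G$ minus its port. Hence each vertex lies in only
finitely many idle sets, and every idle set lies in a maximal one.

Suppose that the port $w$ of $I$ lies in an idle set $I'$ with port $w'$. An $a$--$w$ path avoids
$I$ and contains $w'$. So the connected set $I\cup\{w\}$ avoids $w'$ and is contained in $I'$.
Consequently the port of a maximal idle set lies in no idle set, and distinct maximal idle sets
are disjoint.

Deleting all maximal idle sets therefore gives a reduct $G_0$ of $G$ that contains $a$. A wave
$(W,X,\cP)$ in $G_0$ becomes a wave in $G$ if we add the maximal idle sets with port in $W$,
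together with perfect linkages of them. So $G_0$ is loose. An idle set $I$ of $G_0$, together with
the maximal idle sets of $G$ that have their port in $I$, would be idle in $G$, which is
impossible. Replacing $G$ by $G_0$, we may assume that $G$ has no idle set.

\medskip\noindent\textit{Step 2: a minimal set of exceptions.}
The component of $a$ contains a second terminal, as otherwise it would form a wave with
$X=\cP=\emptyset$. Delete a $T$-path with end $a$ and apply Lemmas~1 and~5(ii) to the rest. We
find a finite set $Z\subseteq T\setminus\{a\}$ such that $G-Z$ has a loose reduct that links $a$.
Choose such a $Z$ of least size, and let $G'$ be the reduct, obtained by $(W,\cL)$. Assuming that
there is a vertex $z\in Z$, we derive a contradiction.

Let $\Gamma$ be the subgraph of $G$ induced by $z$ and the vertices of $W$ that lie on no lead of
$\cL$. The $T$-paths of $\cL$ form a linkage $\cS_0$ of $\Gamma$ that misses only $z$. A
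\begr{state} is a linkage $\cS$ of $\Gamma$ near $\cS_0$ that misses exactly one terminal $t$ of
$\Gamma$. It is \begr{proper} if $t\neq a$. Its \begr{territory} is the component containing $t$
of the graph obtained from $\Gamma$ by deleting the paths of $\cS$.
\begin{equation}\label{closed}
\text{The territory of a proper state has no neighbour outside }\Gamma.
\end{equation}
Indeed, let $y$ be such a neighbour, and take a path from $t$ through the territory to $y$. We
use this path, the state, and the leads of $\cL$.
\begin{itemize}
\item If $y\in Z$, the path is a $T$-path, and $G'$ is a reduct of $G-(Z\setminus\{y,z\})$.
\item If $y$ lies on a lead with last vertex $y'$, the path and an initial segment of this lead
form a $T$-path. Then $(G')^{y'}=G'-y'$ is a reduct of $G-(Z\setminus\{z\})$.
\item Otherwise $y\in V(G')$, the path is a $T$-path or a lead, and $(G')^y$ is a reduct of
$G-(Z\setminus\{z\})$.
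\end{itemize}
Each of these reducts links $a$, and has a loose reduct by Lemma~5(i). This contradicts the
choice of $Z$ and proves (\ref{closed}).

\medskip\noindent\textit{Step 3: the first vertex seen by a territory.}
Let $Q_0\in\cS_0$ be the path at $a$, and let $b$ be its other end. Consider the reach
$(D_0,A_0)$ of $\{z\}$ in $\Gamma-V(Q_0)$. By Lemma~4(v), each vertex of $D_0$ lies in the
territory of a proper state that contains $Q_0$. If $D_0$ had no neighbour on $Q_0-b$, then by
(\ref{closed}) the wave of Lemma~4(iii) would be a wave in $G-b$ with a hole, contrary to
Lemma~5(i).

So there is a proper state $\cS_1$ whose territory has a neighbour $w$ on the path of $\cS_1$ at
$a$, where $w$ is not the far end of that path. Thus $w=a$ or $w$ is a nonterminal. Choose
$\cS_1$ and $w$ so that the segment $R$ from $a$ to $w$ is as short as possible. An
\begr{$R$-state} is a proper state whose path at $a$ begins with $R$. By the choice of $R$,
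\begin{equation}\label{first}
\text{the territory of an $R$-state has no neighbour on }R-w.
\end{equation}

Let $\Gamma_1=\Gamma-V(R)$. A pair of distinct neighbours $y_1,y_2$ of $w$ in $\Gamma_1$ is a
\begr{fork} if the following holds: after new terminals $w_1,w_2$ of degree one are attached to
$y_1,y_2$ respectively, $\Gamma_1$ has a perfect linkage near $\cS_0$ with no $w_1$--$w_2$ path.
Let $F$ be the set of vertices that belong to a fork. If a neighbour $u$ of $w$ lies in the
territory of an $R$-state, then $u$ and the successor of $w$ in that state form a fork. In
particular,
\begin{equation}\label{fork}
\text{every neighbour of $w$ in the territory of an $R$-state lies in }F.
\end{equation}
Let $\Gamma_2$ arise from $\Gamma_1$ by adding $w$ as a terminal that is adjacent exactly to $F$.
The successor of $w$ in $\cS_1$ lies in $F$. So deleting $R-w$ turns $\cS_1$ into a linkage of
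$\Gamma_2$ that misses exactly one terminal $t_1\neq w$. Let $(D,A)$ be the reach of $\{t_1\}$ in
$\Gamma_2$. We claim that
\begin{equation}\label{real}
\text{every }u\in D\setminus\{w\}\text{ lies in the territory of an $R$-state.}
\end{equation}
Take a linkage of $\Gamma_2$ and a $t$--$u$ path as in Lemma~4(v). If $t\neq w$, prolong the path
at $w$ by $R$. If $t=w$, the linkage is a perfect linkage of $\Gamma_1$, and the $t$--$u$ path has
the form $wy_1\ldots u$, where $y_1,y_2$ is a fork for some $y_2$. Attach new terminals
$w_0,w_1,w_2$ of degree one to $u,y_1,y_2$ in $\Gamma_1$. Let $\cQ$ consist of the perfect
linkage and the path $w_1y_1\ldots uw_0$. The fork provides an admissible linkage near $\cQ$. By
Lemma~6 there is one that covers $w_0$ and exactly one of $w_1,w_2$. Discard its path at $w_0$,
which passes through $u$ and ends at a terminal of $\Gamma_1$, and replace the covered one of
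$w_1,w_2$ by $R$. The result is an $R$-state with $u$ in its territory. This proves (\ref{real}).

\medskip\noindent\textit{Step 4: the contradiction.}
By (\ref{closed})--(\ref{real}), every vertex of $D\setminus\{w\}$ has the same neighbours in $G$
as in $\Gamma_2$.

Suppose that $w\notin D$. Then the wave of Lemma~4(iii), which has the hole $t_1$, is a wave in
$G$ if $w=a$, and a wave in $G^w$ otherwise. Both are impossible.

So $w$ lies in a component $C$ of $\Gamma_2[D]$. Switch an even alternating path from $t_1$ to
$w$. By Lemma~4(iv), the set $\wh C\setminus\{w\}$ is now perfectly matched within itself, and
$\wh A$ is matched into $\wh D\setminus\wh C$. Lemma~3 yields a wave in $G$ on the set
$(D\setminus C)\cup A$. As $G$ is loose, $D=C$ and $A=\emptyset$. Thus $C\setminus\{w\}$ is a
linked set that contains $t_1$, does not contain $a$, and has $w$ as its only neighbour in $G$.
Its components are idle, contrary to Step~1.

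\bigskip

Theorem~1 lets us link countably many terminals, one after another. To go further we must recover
$P$ after infinitely many steps. Fix a regular cardinal $\theta>2^{|V|+\aleph_0}$ with
$G\in H_\theta$, and a well-order $<^*$ of $H_\theta$. A \begr{model} is an elementary submodel of
$(H_\theta,\in,<^*)$. For a model $\fN$ we write $G-\fN$ for $G-(V\cap\fN)$. We take the lifts of
paths to be the $<^*$-least ones, so that all the notions introduced so far are definable in this
structure.

\paragraph{Definition}
A model $\fN$ is \begr{approachable} if it is the union of an increasing sequence
$(N_i)_{i<\delta}$ of limit length all of whose proper initial segments belong to $\fN$ (compare
\cite{FMS}). Every countable model is approachable, by a sequence of finite sets.

\bigskip

In the next proof, a vertex that many holes can reach is matched to one of them. This idea comes
from \cite{ANS} and is used in \cite{Ah,AB,Jo2}, where the many holes are supplied by a stationary
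set. Here a single hole outside a model suffices, because the wave is chosen generically in the
manner of proper forcing \cite{Sh}. No forcing extension is taken.

\paragraph{Lemma~7} \textit{(Preservation Lemma)}
If $P(G)$, then there is a set $\Phi(G)\in H_\theta$ such that $P(G-\fN)$ holds for every
approachable model $\fN$ with $\Phi(G)\in\fN$.

\paragraph{Proof}
Let $G'$ be a loose reduct of $G$ by $(W,\cL)$. If $\cL\in\fN$, then each path of $\cL$ is
contained in $\fN$ or disjoint from $\fN$, so $G'-\fN$ is a reduct of $G-\fN$. We may therefore
assume that $G$ is loose. We need only consider models $\fN$ with $G\in\fN$ and
$V\not\subseteq\fN$.

For such a model, let $\kappa(\fN)$ be the least ordinal that is an element but not a subset of
$\fN$. By elementarity, $\kappa(\fN)$ is an uncountable regular cardinal, it is at most $|V|$, and
an element of $\fN$ is a subset of $\fN$ if and only if it has size less than $\kappa(\fN)$. In
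Steps~1 to~3 we fix an uncountable regular cardinal $\kappa\leq|V|$.

\medskip\noindent\textit{Step 1: conditions and blocks.}
A \begr{condition} is a tuple $p=(S_p,W_p,X_p,\cP_p)$, where $S_p\subseteq V$, $|S_p|<\kappa$, and
$(W_p,X_p,\cP_p)$ is a wave in $G-S_p$. We write $q\geq p$ if $S_q\supseteq S_p$ and the wave of
$q$ extends that of $p$. As in Lemma~1, the union of a chain of fewer than $\kappa$ conditions is
a condition above all of them. A set $\cD$ of conditions is \begr{dense} if above every condition
there is a member of $\cD$. A condition $p$ is \begr{generic} for a model $\fN$ with
$\kappa(\fN)=\kappa$ if $S_p\subseteq\fN$ and, for every dense $\cD\in\fN$, there is
$q\in\cD\cap\fN$ with $p\geq q$.

Let $p$ be generic for $\fN$, and let $v\in V\cap\fN$. The conditions $q$ with $v\in S_q\cup W_q$
form a dense set that belongs to $\fN$, so $p\geq q$ for some such $q\in\fN$. A path of $\cP_p$
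through $v$ then belongs to $\cP_q$ and is definable from $q$ and $v$. Hence
\begin{equation}\label{split}
V\cap\fN\subseteq S_p\cup W_p,\quad\text{and every path of $\cP_p$ that meets $\fN$ lies in $\fN$.}
\end{equation}

A \begr{block} is a triple $(\fN,p,z)$ such that $\kappa(\fN)=\kappa>|\fN|$, the condition $p$ is
generic for $\fN$, and $z\notin\fN$ is a hole of the wave of $p$. By (\ref{split}) and
Lemma~2(ii), $z$ is stuck in $G-\fN$ for the paths of $\cP_p$ outside $\fN$. Its reach $(D,A)$ in
$G-\fN$ satisfies $D\cup A\subseteq W_p\setminus\fN$. The vertices of $N_G(D)\cap\fN$ are the
\begr{attachments} of the block. Every block has an attachment, since otherwise Lemma~4(iii)
would give a nonempty wave in $G$.

\medskip\noindent\textit{Step 2: attachments can be repeated.}
Let $w\in V$ and let $q$ be a condition. Say that $x\in H_\theta$ \begr{excludes} $(w,q)$ if no
block $(\fN,p,z)$ with $x\in\fN$ and $p\geq q$ has $w$ as an attachment. Let $h_\kappa$ be a
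function that is defined on all pairs $(w,q)$ excluded by some $x$, and picks such an $x$ for
each. Its domain has size less than $\theta$, so $h_\kappa\in H_\theta$. Call a block
$(\fN,p,z)$ \begr{good} if $h_\kappa\in\fN$.

Let $w$ be an attachment of a good block $(\fN,p,z)$. Let $\cD$ be the set of conditions $r$ such
that either $(w,r)\in\operatorname{dom}h_\kappa$, or $(w,q)\notin\operatorname{dom}h_\kappa$ for
all $q\geq r$. This set is dense and belongs to $\fN$, so $p\geq r$ for some $r\in\cD\cap\fN$.
The first alternative fails for $r$: otherwise $h_\kappa(w,r)\in\fN$, and our block would
contradict the choice of $h_\kappa(w,r)$. So the second alternative holds, and we obtain:
\begin{equation}\label{repeat}
\begin{gathered}
\text{for all $q\geq p$ and $x\in H_\theta$, the vertex $w$ is an attachment}\\
\text{of a good block $(\fN',p',z')$ with $p'\geq q$ and $x\in\fN'$.}
\end{gathered}
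\end{equation}
Here goodness comes from the fact that the pair $(x,h_\kappa)$ does not exclude $(w,q)$.

\medskip\noindent\textit{Step 3: there is no good block.}
Suppose that there is one. We construct good blocks $B_\xi=(\fN_\xi,p_\xi,z_\xi)$, $\xi<\kappa$,
such that
\begin{itemize}
\item[(a)] $p_\xi\geq p_\eta$ for $\eta<\xi$;
\item[(b)] $(B_\eta)_{\eta<\xi}\in\fN_\xi$;
\item[(c)] every attachment of one of these blocks is an attachment of $\kappa$ many of them.
\end{itemize}
At stage $\xi>0$, apply (\ref{repeat}) to an attachment of an earlier block, taking for $q$ the
union of the earlier conditions and for $x$ the sequence of earlier blocks. Each block has fewer
than $\kappa$ attachments, so the usual bookkeeping lets us treat every attachment $\kappa$ many
times. By (b), for $\eta<\xi$ we have $B_\eta\in\fN_\xi$ and $\fN_\eta\subseteq\fN_\xi$.

Let $(D_\xi,A_\xi)$ be the reach that belongs to $B_\xi$, let $\cP=\bigcup_\xi\cP_{p_\xi}$, and
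let $M=M(\cP)$. On $\wh D_\xi\cup\wh A_\xi$ the matchings $M$ and $M(\cP_{p_\xi})$ agree. A
\begr{$\xi$-path} is an even alternating path from $z_\xi$ within $\wh D_\xi\cup\wh A_\xi$. Every
vertex of $\wh D_\xi$ ends a $\xi$-path, and no $\xi$-path contains a copy of a vertex of
$\fN_\xi$.

No attachment lies in any $D_\eta$. For suppose that $w\in D_\eta$ is an attachment of $B_\xi$.
Then $w\in\fN_\xi\setminus\fN_\eta$, so $\eta<\xi$. By elementarity, $\fN_\xi$ contains an
$\eta$-path that ends at a copy of $w$. There is also a $\xi$-path that ends at a neighbour of
this copy, and the two paths are disjoint. Together they form an augmenting path from $z_\eta$
to $z_\xi$ that uses no copy of a vertex of $S_{p_\eta}\subseteq\fN_\eta$. This contradicts
Lemma~2(ii), applied in $G-S_{p_\eta}$ to the wave of $p_\eta$ and the linkage $\cP$.

Let $U=\bigcup_\xi(D_\xi\cup A_\xi)$, and let $K$ be the set of attachments that lie in no
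$A_\xi$. We have just seen that $K\cap U=\emptyset$. The paths of $\cP$ that meet $U$ lie in $U$.
They form a linkage $\cP'$ of $G-K$, and $M(\cP')$ agrees with $M$ on $\wh U$. In $G-K$, every
neighbour of a set $D_\xi$ lies in some $A_\eta$. So by Lemma~4(ii), the sets $\wh C$, where $C$
is a component of some $G[D_\xi]$, together form a trap for $M(\cP')$ in the auxiliary graph of
$G-K$. By Lemma~2(i), all the $z_\xi$ are stuck for $\cP'$ in $G-K$. Let $(D,A)$ be the reach of
$\{z_\xi\colon\xi<\kappa\}$ in $G-K$.

Since $|\wh K|\leq\kappa$, property (c) lets us assign distinct indices $\xi(v)$ to the vertices
$v\in\wh K$ so that $v$ is a copy of an attachment of $B_{\xi(v)}$. For each $v$ choose, in
$\fN_{\xi(v)+1}$, a $\xi(v)$-path that ends at a neighbour of $v$. This path uses only copies of
vertices of $\fN_{\xi(v)+1}\setminus\fN_{\xi(v)}$, so the chosen paths are pairwise disjoint.
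Switch them all in $M(\cP')$, and match each $v$ to the end of its path. By Lemmas~4(iv) and~3 we
obtain a wave in $G$ with $W=D\cup A\cup K$ and $X=A\cup K$. It is nonempty, a contradiction.

\medskip\noindent\textit{Step 4: approachable models.}
Let $\Phi(G)$ be the pair consisting of $G$ and the function $\kappa\mapsto h_\kappa$. Let
$\fN=\bigcup_{i<\delta}N_i$ be approachable, with $\Phi(G)\in\fN$ and $V\not\subseteq\fN$, and
put $\kappa=\kappa(\fN)$. Then $h_\kappa\in\fN$. Each $N_i$ is both an element and a subset of
$\fN$, so $|N_i|<\kappa$. Also $\delta\subseteq\fN$, so $\delta<\kappa$. Hence $|\fN|<\kappa$.

For $i<\delta$, let $q_i$ be the $<^*$-least condition that lies above all $q_j$, $j<i$, and above
some member of each dense set $\cD\in N_i$. It exists because chains of fewer than $\kappa$
conditions have upper bounds. It is definable from $G$, $\kappa$ and $(N_j)_{j\leq i}$, so
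$q_i\in\fN$ and $S_{q_i}\subseteq\fN$. By elementarity, $q_i$ lies above a member of $\cD\cap\fN$
for each dense $\cD\in N_i$. Thus the union of the $q_i$ is generic for $\fN$. Extending its wave
by Lemma~1, we obtain a generic condition $p$ for which $G-S_p-W_p$ is loose.

By Step~3, all holes of the wave of $p$ lie in $\fN$. So by (\ref{split}) the set
$W_p\setminus\fN$ is linked, and deleting it from $G-\fN$ leaves $G-S_p-W_p$. This is a loose
reduct of $G-\fN$.

\paragraph{Theorem~2}
If $P(G)$, then $G$ has a perfect linkage, whatever the cardinality of $G$.

\paragraph{Proof}
We prove the following by induction on the infinite cardinal $\lambda\leq|V|+\aleph_0$.
\begin{quote}
If $Y\subseteq V$, $P(G-Y)$, $B\subseteq H_\theta$ and $|B|\leq\lambda$, then there is an
approachable model $\fN\supseteq B$ of size at most $\lambda$ such that $(V\cap\fN)\setminus Y$ is
linked.
\end{quote}
The theorem is the case $Y=\emptyset$, $B=V$.

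For $\lambda=\aleph_0$, take a countable model $\fN\supseteq B\cup\{G,Y\}$ and list the terminals
in $\fN\setminus Y$ in a sequence of length at most $\omega$. Repeatedly apply Theorem~1 to the
first terminal that is still present, and delete the resulting path. At each step the current
graph belongs to $\fN$, so the path can be chosen in $\fN$. The chosen paths show that
$(V\cap\fN)\setminus Y$ is linked.

Now let $\lambda>\aleph_0$ and $B\subseteq\{b_i\colon i<\lambda\}$. We define an increasing
continuous sequence $(\fN_i)_{i\leq\lambda}$ of approachable models with
$|\fN_i|\leq|i|+\aleph_0$, and put $Y_i=Y\cup(V\cap\fN_i)$. Obtain $\fN_0$ from the countable
case, applied to $Y$ and $\{\Phi(G-Y)\}$. Once $\fN_i$ is defined, Lemma~7 for $G-Y$ gives
$P(G-Y_i)$. For $i<\lambda$ we may therefore obtain $\fN_{i+1}$ from the inductive hypothesis for
$|i|+\aleph_0$, applied to $Y_i$ and the set
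$$\fN_i\cup\{b_i,\ (\fN_j)_{j\leq i}\}.$$
At a limit $i\leq\lambda$ take the union. It is a model, and the sequence $(\fN_j)_{j<i}$ shows
that it is approachable.

The sets $Y_0\setminus Y$ and $Y_{i+1}\setminus Y_i$, $i<\lambda$, are linked, and they partition
$(V\cap\fN_\lambda)\setminus Y$. So $\fN_\lambda$ is as required.

\paragraph{Theorem~3}
For every graph $G$ and every $T\subseteq V(G)$ there is a linkage that has a barrier.

\paragraph{Proof}
By Lemma~1 there is a wave $(W,X,\cP)$ such that $G-W$ is loose. By Theorem~2, $G-W$ has a
perfect linkage $\cQ$. Then $(V\setminus W,\emptyset,\cQ)$ is a wave in $G-W$, so $W=V$.

\paragraph{Corollary~1}
A linkage is strongly maximal if and only if it has a barrier. In particular, every graph has a
strongly maximal linkage.

\paragraph{Proof}
Let $X$ be a barrier for $\cP$, and let $\cQ$ be a linkage. For each path of $\cQ\setminus\cP$
that meets $X$, choose one of its vertices in $X$ and take the path of $\cP$ through that vertex.
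By (B1) this is an injection into the set of paths of $\cP\setminus\cQ$ that meet $X$. Now let a
component $C$ of $G-X$ contain $m$ paths of $\cQ\setminus\cP$ and $n$ paths of $\cP\setminus\cQ$.
By (B2), all but at most one of the ends of the former are ends of the latter. So $2m\leq2n+1$,
and $m\leq n$, also for infinite cardinals. Summing up, $|\cQ\setminus\cP|\leq|\cP\setminus\cQ|$.

Conversely, let $\cP$ be strongly maximal. Every uncovered terminal is stuck, since switching an
augmenting path would give a linkage near $\cP$ that covers two more terminals. Let $(D,A)$ be
the reach of the set of all uncovered terminals. By Lemma~4(iii), $A$ is a barrier for $\cP$.

\paragraph{Corollary~2}
Every graph has a linkage $\cP$ and a set of vertices that meets all $T$-paths and consists of at
most two vertices from each path of $\cP$.

\paragraph{Proof}
Take a barrier $X$ for $\cP$, together with the ends of those paths of $\cP$ that avoid $X$. By
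(B2), every $T$-path that avoids $X$ has an end in this set.

\paragraph{Definition}
A connected set $C\subseteq V$ is \begr{odd} if it is not linked, but $G[C]$ has a linkage that
misses exactly one terminal.

\paragraph{Corollary~3}
A graph $G$ has a perfect linkage if and only if the following holds for every $X\subseteq V$:
each odd component of $G-X$ can be assigned to one of its neighbours in $X$ in such a way that a
terminal receives at most one component and a nonterminal at most two.

\paragraph{Proof}
In a perfect linkage, some edge of a path leaves each odd component of $G-X$. The ends of these
edges in $X$ give the assignment.

Conversely, let $\cP$ be strongly maximal, and let $(D,A)$ be the reach of the uncovered
terminals. Consider the bipartite graph in which a vertex of $\wh A$ is joined to a component $C$
of $G[D]$ if it has a neighbour in $\wh C$. By Lemma~4(ii) this graph has a matching that covers
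$\wh A$. By the hypothesis for $X=A$ it has a matching that covers the odd components. The
Cantor--Bernstein argument gives one matching that covers both.

If it matches $C$ to $v\in\wh A$, choose a neighbour $u\in\wh C$ of $v$. By Lemma~4(i) and~(iv),
finitely many changes of $M(\cP)$ inside $\wh C$ give a perfect matching of $\wh C\setminus\{u\}$;
take it, together with the edge $uv$. If $C$ is not matched, then it is not odd, and so it is
linked by Lemma~4(iii); take the matching that belongs to a perfect linkage of $G[C]$. By Lemma~3,
the union of these matchings gives a perfect linkage of $G[D\cup A]$. The remaining terminals are
covered by the paths of $\cP$ that avoid $D\cup A$.

\paragraph{Remark}
Let $f$ assign a cardinal to each vertex of $G$. Following Tutte \cite{Tu}, form a graph $G_f$
with $f(v)$ vertices for each $v\in V$ and two adjacent vertices $e_u,e_v$ for each edge $e=uv$,
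where $e_v$ is also joined to the $f(v)$ vertices that belong to $v$. Given a perfect matching of
$G_f$, the edges $e=uv$ for which $e_ue_v$ is not used form a subgraph of $G$ in which every
vertex $v$ has degree $f(v)$, that is, a perfect $f$-factor. Every perfect $f$-factor arises in
this way. So Corollary~3 for $G_f$, with all vertices as terminals, is a criterion for the
problem of \cite{NSS} that applies to all graphs and all $f$. This special case concerns matchings
only, and can also be deduced from \cite{Ah}.

\paragraph{Remark}
Jo\'o \cite{Jo1} also conjectured infinite versions of Mader's theorems on edge-disjoint and on
internally disjoint $T$-paths. These are not proved here. In their common vertex-disjoint form,
certain pairs of terminals may not be joined, whereas both the graph $\wh G$ and the proof of
(\ref{closed}) rely on the fact that any two terminals may be joined.

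\end{document}
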